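# Equipartition for configurations of probability spaces: a proof by ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matveev and Portegies proved that the $n$-th tensor power of a complete configuration of finite probability spaces is within entropy distance $O(\sqrt{n\ln^3 n})$ of a homogeneous configuration. We give a half-page proof with the better bound $O(\sqrt n\ln n)$ and an explicit constant. It replaces independent uniform samples by their ranks, and then uses only the variance of the binomial distribution and Fano's inequality. A separate argument gives the bound $O(\sqrt n)$, which we show is optimal.

## 1. The theorem

### Definitions

We use the definitions of [MP17]. Logarithms are natural, $H$ is Shannon entropy, and points of measure zero are discarded.

A *configuration* $\mathcal X$ is a commutative diagram of finite probability spaces $\mathcal X_i=(S_i,p_i)$ and measure-preserving maps, indexed by a finite poset, its *shape*. It is *complete* if one of its spaces, $\mathcal X_0=(S,p)$, has an arrow $f_i:S\to S_i$ to every space of the diagram. All configurations below are complete and have the same shape. We write
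$$s=|S|,\qquad g=\text{the number of spaces in the diagram}.$$

A configuration is *homogeneous* if its automorphism group acts transitively on each of its spaces. Tensor products are taken space by space. Thus $\mathcal X^{\otimes n}$ consists of the spaces $(S_i^n,p_i^{\otimes n})$, with the maps applied letter by letter.

The *intrinsic Kolmogorov–Sinai distance* is
$$k(\mathcal X,\mathcal Y)=\inf_{\mathcal Z}\sum_i\big[2H(\mathcal Z_i)-H(\mathcal X_i)-H(\mathcal Y_i)\big].$$
Here $\mathcal Z$ ranges over configurations with measure-preserving maps $\mathcal X_i\leftarrow\mathcal Z_i\to\mathcal Y_i$ that commute with the arrows. In terms of random variables,
$$k(\mathcal X,\mathcal Y)=\inf_{(\xi,\eta)}\sum_i\big[H(f_i\xi\mid f_i'\eta)+H(f'_i\eta\mid f_i\xi)\big],\tag{1}$$
where $(\xi,\eta)$ ranges over couplings of $\mathcal X_0$ and $\mathcal Y_0$, and $f_i':\mathcal Y_0\to\mathcal Y_i$ are the arrows of $\mathcal Y$. Indeed, given a coupling, the laws of the pairs $(f_i\xi,f_i'\eta)$ form an admissible $\mathcal Z$. Conversely, any $\mathcal Z$ gives a coupling through $\mathcal Z_0$, and the $i$-th pair is then a function on $\mathcal Z_i$, so its entropy is at most $H(\mathcal Z_i)$.

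### Previous results

The main theorem of [MP17] is the Asymptotic Equipartition Property for configurations. It is Theorem 6.1 there and in the journal paper [MP18].

> **Theorem (Matveev–Portegies).** For every complete configuration $\mathcal X$ there are homogeneous configurations $\mathcal H_n$ of the same shape such that, for all $n\ge s$,
> $$\frac1n\,k(\mathcal X^{\otimes n},\mathcal H_n)\le C(s,g)\sqrt{\frac{\ln^3n}{n}}.$$

The proof in [MP17] develops a theory of types for configurations and splits $\mathcal X^{\otimes n}$ into types by a Slicing Lemma. It compares two types through a third, shorter one, using a "lagging" construction, estimates for the sizes of type classes, and the triangle inequality for $k$. It then treats distant types with Sanov's theorem and nearby types with Pinsker's inequality.

I have found no different proof and no better rate in the literature. The sequel [MP20] quotes the theorem. Csirmaz [Cs26] removes the surrounding tropical framework from one application by working with entropy vectors, but does not reprove the theorem. The earlier theorem of Chan and Yeung [CY02] approximates the *entropies* of a family of random variables by those of a homogeneous family, but it does not bound $k$.

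### What is new

**Theorem 1.** *For every complete configuration $\mathcal X$ and every $n\ge1$ there is a homogeneous configuration $\mathcal H_n$ of the same shape with*
$$k(\mathcal X^{\otimes n},\mathcal H_n)\le gs\sqrt n\,(2+\ln n).$$

This contains the Matveev–Portegies theorem with $C(s,g)=5gs$, because $2+\ln n\le5\ln^{3/2}n$ for $n\ge2$. In the remaining case $n=s=1$, the configuration is already homogeneous.

The main contribution is the proof of Theorem 1 in Section 2. It writes down a single coupling and uses none of the tools listed above. Its ingredients are classical:

- Rearrangements of a fixed word serve as the homogeneous model in [CY02] and [MP17].
- Comparing independent samples with their ranks is Hájek's device from rank statistics [Há61]. A related coupling appears in [CR13].
- Applying Fano's inequality letter by letter is the usual way to prove continuity of entropy in Ornstein's $\bar d$-metric; see [Gr11].

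Sections 3 and 4 are supplements and are not needed for Theorem 1. Section 3 derives the tropical form of the theorem. Section 4 determines the optimal rate, which appears to be new.

## 2. Proof of Theorem 1

Cut $(0,1]$ into $s$ intervals of the form $(a,b]$, with lengths $p(z)$ for $z\in S$. Let $\varphi(u)\in S$ be the letter whose interval contains $u$. Let $U_1,\dots,U_n$ be independent and uniform on $(0,1]$, and let $R_t\in\{1,\dots,n\}$ be the rank of $U_t$ in increasing order. Put $V_t=(R_t-\frac12)/n$, and define two random words $X,Y\in S^n$ by
$$X_t=\varphi(U_t),\qquad Y_t=\varphi(V_t).$$

**The two laws.** The word $X$ has law $p^{\otimes n}$. The ranks form a uniformly random permutation, so $Y$ is a uniformly random rearrangement of a fixed word, and so is each $f_iY$. Let $\mathcal H_n$ consist of the laws of the words $f_iY$, with the maps of $\mathcal X$ applied letter by letter. Permutations of the $n$ positions preserve these laws, commute with the maps, and act transitively on each support. Hence $\mathcal H_n$ is homogeneous.

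**The words rarely differ.** Fix one of the $s-1$ cut points $c$. The sets $\{t:U_t\le c\}$ and $\{t:V_t\le c\}$ are nested, since the $U_t$ and the $V_t$ are in the same order. The size of the first is binomial, with mean $cn$ and variance at most $n/4$. The size of the second is within $\frac12$ of $cn$. So their symmetric difference has expected size at most $\frac12\sqrt n+\frac12\le\sqrt n$.

If $X_t\ne Y_t$, then $t$ lies in this symmetric difference for some $c$. By symmetry, $\delta=\mathbb P(X_t\ne Y_t)$ does not depend on $t$. Therefore
$$\delta\le s/\sqrt n.$$

**Fano's inequality.** To recover $f_iX_t$ from $f_iY_t$, it suffices to be told whether $X_t\neq Y_t$ and, if so, the letter $X_t$. Hence
$$H(f_iX_t\mid f_iY_t)\le\delta\ln\frac1\delta+(1-\delta)\ln\frac1{1-\delta}+\delta\ln s\le\delta\ln\frac{es}{\delta}.$$
The last expression is increasing for $0\le\delta\le s$. By subadditivity of conditional entropy,
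$$H(f_iX\mid f_iY)\le\sum_{t=1}^nH(f_iX_t\mid f_iY_t)\le s\sqrt n\,\big(1+\tfrac12\ln n\big).$$
The same bound holds with $X$ and $Y$ exchanged. Adding these $2g$ bounds in (1) proves the theorem. ∎

## 3. The tropical form

Matveev and Portegies also state the theorem for tropical configurations [MP17, §9]. That version follows directly from Theorem 1, without their theory of mixtures.

The distance $k$ satisfies the triangle inequality: glue two couplings in (1) along their common marginal and use $H(\xi\mid\zeta)\le H(\xi\mid\eta)+H(\eta\mid\zeta)$. Taking independent couplings gives
$$k(\mathcal X\otimes\mathcal X',\mathcal Y\otimes\mathcal Y')\le k(\mathcal X,\mathcal Y)+k(\mathcal X',\mathcal Y').$$
So the asymptotic distance $\kappa(\mathcal X,\mathcal Y)=\lim_n\frac1nk(\mathcal X^{\otimes n},\mathcal Y^{\otimes n})$ exists by subadditivity. It inherits both properties and satisfies $\kappa\le k$.

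A *tropical configuration* is represented by a sequence of configurations $(\mathcal X(n))_{n\ge0}$ with
$$D=\sup_{m,n}\kappa\big(\mathcal X(m+n),\mathcal X(m)\otimes\mathcal X(n)\big)<\infty.$$

**Corollary 2.** *For every such sequence there are homogeneous configurations $\mathcal H(n)$ with $\frac1n\kappa(\mathcal X(n),\mathcal H(n))\to0$.*

*Proof.* Let $e_n$ be the infimum of $\kappa(\mathcal X(n),\mathcal H)$ over homogeneous $\mathcal H$. Fix $m\ge1$ and write $n=qm+r$ with $0\le r<m$. Splitting off $q$ copies of $\mathcal X(m)$ gives
$$\kappa\big(\mathcal X(n),\mathcal X(m)^{\otimes q}\big)\le qD+\kappa(\mathcal X(r),\bullet),$$
where $\bullet$ is the configuration of one-point spaces. Theorem 1, applied to $\mathcal X(m)$, now gives $\limsup e_n/n\le D/m$. Since $m$ is arbitrary, $e_n/n\to0$. Choose $\mathcal H(n)$ within distance $e_n+1$ of $\mathcal X(n)$. ∎

## 4. The optimal rate

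Let $d_n(\mathcal X)$ be the infimum of $k(\mathcal X^{\otimes n},\mathcal H)$ over homogeneous $\mathcal H$. Let $\sigma_i^2$ be the variance of $\ln p_i(\xi)$ when $\xi$ has law $p_i$.

**Theorem 3.** *For every complete configuration $\mathcal X$,*
$$d_n(\mathcal X)\le26\,gs\sqrt n\quad\text{for all }n\ge1,\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{d_n(\mathcal X)}{\sqrt n}\ge\frac1{\sqrt\pi}\sum_i\sigma_i.$$
*In particular, $d_n(\mathcal X)=\Theta(\sqrt n)$ whenever some space of $\mathcal X$ is not uniform.*

The logarithm in Theorem 1 is the cost of naming the positions where the two words differ. To remove it, we put the differences at the end of the word and then apply a random permutation of small entropy.

The next lemma supplies that permutation. It is a variant, for group actions, of Tao's uniformisation theorem [Ta10, §4]. We prove it by a greedy coupling in the spirit of [KDVH17]. Padding one type class into another and covering by translates is also a known device; see, for example, [AC26].

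**Lemma 4.** *Let a finite group $\Gamma$ act transitively on a finite set $T$, and let $\xi$ be uniform on a nonempty subset $A\subseteq T$. There is a random element $\gamma\in\Gamma$, jointly distributed with $\xi$, such that $\gamma\xi$ is uniform on $T$ and*
$$H(\gamma)\le\ln\frac{|T|}{|A|}+2.$$

*Proof.* Put $L=|T|/|A|$. Start with $\mu$ the law of $\xi$ and $\nu$ the uniform law on $T$. We repeatedly remove equal masses from both, so both stay at most $1/|A|$ pointwise.

Suppose each has remaining mass $m>0$. For $\tau\in\Gamma$ let
$$w(\tau)=\sum_{x\in T}\min\{\mu(x),\nu(\tau x)\}\ \ge\ |A|\sum_{x\in T}\mu(x)\nu(\tau x).$$
By transitivity, the right side has average $m^2/L$ over $\Gamma$. Choose $\tau$ with $w(\tau)\ge m^2/L$. For every $x$, give the outcome $(\xi,\gamma)=(x,\tau)$ probability $\min\{\mu(x),\nu(\tau x)\}$, and subtract this amount from both $\mu(x)$ and $\nu(\tau x)$.

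From then on $w(\tau)=0$, so no element is chosen twice and the process ends. It passes through masses $1=m_1>\dots>m_{J+1}=0$ and produces the required laws for $\xi$ and $\gamma\xi$. The $j$-th chosen element has probability $m_j-m_{j+1}\ge m_j^2/L$. Hence
$$H(\gamma)\le\ln L+2\sum_{j=1}^J(m_j-m_{j+1})\ln\frac1{m_j}\le\ln L+2\int_0^1\ln\frac1t\,dt=\ln L+2.\qquad∎$$

### Proof of the upper bound

For a vector $a=(a_z)_{z\in S}$ of nonnegative integers with sum $|a|$, let $T_a$ be the set of words containing each letter $z$ exactly $a_z$ times. Then $|T_a|=|a|!/\prod_za_z!$.

**Coupling two type classes.** Let $|a|=|b|=n$, let $c$ be the coordinatewise minimum of $a$ and $b$, and put
$$\ell(a,b)=\ln\frac{|T_a|}{|T_c|}.$$
Fix words $u\in T_{a-c}$ and $v\in T_{b-c}$, and let $W$ be uniform on $T_c$. Apply Lemma 4 to the concatenations $Wu\in T_a$ and $Wv\in T_b$, with $\Gamma$ the symmetric group on the $n$ positions. We obtain permutations $\gamma,\gamma'$, which we take conditionally independent given $W$. The words
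$$X=\gamma(Wu),\qquad Y=\gamma'(Wv)$$
are uniform on $T_a$ and $T_b$ respectively, and $H(\gamma,\gamma')\le\ell(a,b)+\ell(b,a)+4$. Given $a,b,\gamma,\gamma'$, each of $f_iX$ and $f_iY$ determines $f_iW$, and hence determines the other.

**Estimating $\ell$.** The product of the $d$ largest factors of $m!$ is at least $(m!)^{d/m}\ge(m/e)^d$. Also $n!/|c|!\le n^{n-|c|}$ and $\ln(ex)\le2\sqrt x$. Summing over the letters with $a_z>b_z$, we get
$$\ell(a,b)\le\sum(a_z-b_z)\ln\frac{en}{a_z}\le2\sqrt n\sum\frac{a_z-b_z}{\sqrt{a_z}}\le4\sqrt n\sum\big(\sqrt{a_z}-\sqrt{b_z}\big).$$
Therefore
$$H(\gamma,\gamma')\le4+4\sqrt n\sum_{z\in S}\big|\sqrt{a_z}-\sqrt{b_z}\big|.\tag{2}$$

**Choosing $b$.** Let $N$ be the vector of letter counts of a word with law $p^{\otimes n}$. Since $N_z$ has mean $np(z)$ and variance at most $np(z)$,
$$\mathbb E\big|\sqrt{N_z}-\sqrt{np(z)}\big|\le\frac{\mathbb E|N_z-np(z)|}{\sqrt{np(z)}}\le1.$$
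For an independent copy $N'$ it follows that $\mathbb E\sum_z|\sqrt{N_z}-\sqrt{N'_z}|\le2s$. So we can fix a value $b$ of $N'$ with
$$\mathbb E\sum_z\big|\sqrt{N_z}-\sqrt{b_z}\big|\le2s.\tag{3}$$

**Conclusion.** Draw $N$, and run the coupling above with $a=N$. Then $X$ has law $p^{\otimes n}$ and $Y$ is uniform on $T_b$. As in Section 2, the laws of the $f_iY$ form a homogeneous configuration.

The vector $N$ takes at most $(n+1)^s$ values, and $\ln(n+1)\le\sqrt n$. By (2) and (3), both $H(f_iX\mid f_iY)$ and $H(f_iY\mid f_iX)$ are at most
$$H(N,\gamma,\gamma')\le s\ln(n+1)+4+8s\sqrt n\le13s\sqrt n.$$
Now (1) gives $d_n(\mathcal X)\le26gs\sqrt n$. ∎

### Proof of the lower bound

Every space of a homogeneous configuration is uniform. So fix $i$, let $\xi$ have law $P=p_i^{\otimes n}$, let $\eta$ be uniform on $M$ points, and let $r$ be any joint law of the two. Then
$$H(\eta\mid\xi)+H(\xi\mid\eta)=\mathbb E\left[\ln\frac{P(\xi)}{r(\xi,\eta)}+\ln\frac{1/M}{r(\xi,\eta)}\right]\ge\mathbb E\big|\ln P(\xi)+\ln M\big|,$$
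because both logarithms in the bracket are nonnegative.

Let $\xi'$ be an independent copy of $\xi$ and put $\Delta_n=\ln P(\xi)-\ln P(\xi')$. By the triangle inequality, the right side above is at least $\frac12\mathbb E|\Delta_n|$, which depends on neither $M$ nor $r$.

The variable $\Delta_n$ is a sum of $n$ independent, identically distributed, centred variables of variance $2\sigma_i^2$. The central limit theorem and the bounded second moments of $\Delta_n/\sqrt n$ give
$$\frac{\mathbb E|\Delta_n|}{2\sqrt n}\longrightarrow\frac{\sigma_i}{\sqrt\pi}.$$
Summing over $i$ in (1) completes the proof of Theorem 3. ∎
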